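\documentclass{amsart}
\usepackage{geometry,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\nw}[1]{\textbf{#1}}
\newcommand{\od}[1]{\underline{#1}}

\title[There exist Steiner systems $S(2,8,1065)$ and $S(2,9,873)$]{There exist Steiner systems $S(2,8,1065)$, $S(2,9,873)$ and fifty others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct Steiner systems $S(2,8,v)$ for $12$ orders $v$ and Steiner systems $S(2,9,v)$ for $40$ orders $v$ at which existence was open. Of the $129$ undecided cases with block length $8$ or $9$ in the Handbook of Combinatorial Designs, $70$ now remain. The largest undecided order for block length $9$ drops from $16497$ to $7425$.
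\end{abstract}

\maketitle

A Steiner system $S(2,k,v)$ consists of $v$ points and a collection of $k$-element \emph{blocks} covering each pair of points exactly once. For $k\in\{8,9\}$ its order must be \emph{admissible}, that is, $v\equiv 1$ or $k\pmod{k(k-1)}$. The Handbook \cite[II.3.8--9, 11--12]{HoCD} records existence for all admissible orders apart from $38$ with $k=8$ and $91$ with $k=9$. We know of seven of these cases that have been settled since. Costa, Feng and Wang \cite{CFW1,CFW2} found $S(2,8,624)$, $S(2,8,1576)$ and $S(2,9,2025)$. Hetman found $S(2,8,225)$ and $S(2,9,289)$ in \cite{H1}, and $S(2,9,369)$ and $S(2,9,3321)$ in \cite{H2}. This note settles $52$ further cases.

\begin{theorem}
A Steiner system $S(2,8,v)$ exists for
\[v=1065,\ 1296,\ 1513,\ 1520,\ 1737,\ 1793,\ 1961,\ 2241,\ 2913,\ 3305,\ 3417,\ 3753.\]
A Steiner system $S(2,9,v)$ exists for
\begin{align*}
v={}&873,\ 2385,\ 2665,\ 2881,\ 2961,\ 3385,\ 4257,\ 4321,\ 4393,\ 4473,\\
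&4825,\ 4897,\ 4905,\ 5401,\ 5473,\ 5481,\ 6049,\ 6129,\ 6625,\ 6769,\\
&6777,\ 6913,\ 7353,\ 9505,\ 10017,\ 10665,\ 12529,\ 12537,\ 13185,\ 13753,\\
&13833,\ 13969,\ 14113,\ 14473,\ 14553,\ 14625,\ 14689,\ 15049,\ 15057,\ 16497.
\end{align*}
\end{theorem}

The undecided cases of the Handbook are listed below by the parameter $t$. The seven earlier solutions are underlined, and those given by the Theorem are in bold.

\begin{center}\small
\begin{tabular}{|l|p{0.7\textwidth}|}
\hline
$S(2,8,56t+1)$ & 2, 3, \od{4}, 5, 6, 7, 14, \nw{19}, 20, 21, 22, 24, 25, 26, \nw{27}, 28, \nw{31}, \nw{32}, 34, \nw{35}, 39, \nw{40}, 46, \nw{52}, \nw{59}, \nw{61}, 62, \nw{67}\\
\hline
$S(2,8,56t+8)$ & 3, \od{11}, 13, 20, 22, \nw{23}, 25, 26, \nw{27}, \od{28}\\
\hline
$S(2,9,72t+1)$ & 2, 3, \od{4}, 5, 7, 11, 12, 15, 20, 21, 22, 24, 27, 31, 32, 34, \nw{37}, 38, \nw{40}, 42, 43, 45, \nw{47}, 50, 52, 53, 56, \nw{60}, \nw{61}, 62, \nw{67}, \nw{68}, \nw{75}, \nw{76}, \nw{84}, \nw{92}, \nw{94}, \nw{96}, 102, \nw{132}, \nw{174}, \nw{191}, \nw{194}, \nw{196}, \nw{201}, \nw{204}, \nw{209}\\
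\hline
$S(2,9,72t+9)$ & 2, 3, 4, \od{5}, \nw{12}, 13, 14, 18, 22, 23, 25, 26, 27, \od{28}, 31, \nw{33}, 34, 38, 40, \nw{41}, 43, \od{46}, 47, 52, \nw{59}, 61, \nw{62}, 67, \nw{68}, \nw{76}, \nw{85}, 93, \nw{94}, \nw{102}, 103, \nw{139}, \nw{148}, \nw{174}, \nw{183}, \nw{192}, \nw{202}, \nw{203}, \nw{209}, \nw{229}\\
\hline
\end{tabular}
\end{center}

Reading off the remaining entries gives the following.

\begin{corollary}
An $S(2,8,v)$ exists for every admissible $v>2577$, except possibly $3473$. An $S(2,9,v)$ exists for every admissible $v>4833$, except possibly $6705$, $7345$ and $7425$.
\end{corollary}

Eight of the $52$ systems, including the two in the title, come from explicit difference families that can be checked by hand. The others are built recursively.

We describe the systems by means of group divisible designs. A \emph{$k$-GDD of type $g_1^{u_1}\cdots g_s^{u_s}$} is a set partitioned into $u_i$ \emph{groups} of size $g_i$, $1\le i\le s$, with $k$-element blocks that cover each pair from different groups once and no other pair. A $\TD(k,n)$ is a $k$-GDD of type $n^k$. Deleting a group of a $\TD(k+1,n)$ leaves a $\TD(k,n)$ whose blocks split into $n$ parallel classes. Put
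\[R_k=\{r:\text{an }S(2,k,(k-1)r+1)\text{ exists}\}.\]
The following known designs will be used.

\begin{enumerate}
\item[(F1)] $32\in R_8$ and $36,46\in R_9$ \cite{H1,H2}. By \cite[II.3]{HoCD}, $8,9,49\in R_8$ and
\[9,\ 10,\ 54,\ 55,\ 64,\ 72,\ 81,\ 90,\ 91,\ 100,\ 117,\ 126,\ 144,\ 181,\ 190,\ 225\in R_9.\]
\item[(F2)] A $\TD(k,n)$ exists if $n$ is a product of prime powers that are all at least $k-1$. A $\TD(9,n)$ exists for $n=24,48$, and a $\TD(10,n)$ for $n=36,80,82,224$ \cite[III.3]{HoCD}. A $\TD(10,n)$ also exists for $n=63$ \cite{JS}, $n=54$ \cite{AJS} and $n=72,90$ \cite{Ros}.
\item[(F3)] A resolvable $S(2,8,u)$ exists for $u=120$, $232$, $288$, $344$, $456$, $1016$, $1352$ (see \cite{GA} and \cite[II.7]{HoCD}) and for $u=1576$ \cite{CFW2}. The Hermitian unital $S(2,9,513)$ is resolvable \cite{Bose}.
\item[(F4)] There is a $12$-GDD of type $3^{45}$ whose dual is again such a GDD. This is Mathon's elliptic semiplane on $135$ points; see \cite{AFLN}.
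\end{enumerate}

To \emph{inflate by $n$} is to replace each point by $n$ copies and each block $B$ by a $k$-GDD of type $n^{|B|}$. A $k$-GDD can be inflated by $n$ whenever a $\TD(k,n)$ exists. Deleting a point shows that $r\in R_k$ if and only if there is a $k$-GDD of type $(k-1)^r$. So blocks with sizes in $R_k$ can always be inflated by $k-1$. In particular, a linear space on $r$ points with line sizes in $R_k$ gives $r\in R_k$, and a line of size $a$ gives a subsystem of order $(k-1)a+1$.

Write $D_k(m,x)$ for a $k$-GDD with $k$ groups of size $(k-1)m$ and one further group of size $(k-1)x\ge0$. Call $(m,a)$ a \emph{$k$-pair} if there is a set of $(k-1)(m+a)+1$ points, a subset (the \emph{hole}) of $(k-1)a+1$ points, and $k$-element blocks covering once each pair not inside the hole, and no other pair. If $r\in R_k$, then $(r,0)$ and $(r-1,1)$ are $k$-pairs, the hole being a point or a block. Our first lemma is standard; compare \cite{Gr2}.

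\begin{lemma}\label{l:basic}
Let $k\in\{8,9\}$ and $y\in R_k$.
\begin{enumerate}
\item[(a)] If $(m,a)$ is a $k$-pair and a $D_k(m,y-a)$ exists, then $km+y\in R_k$.
\item[(b)] If a $\TD(k+1,m)$ exists, then a $D_k(m,x)$ exists for $0\le x\le m$.
\item[(c)] If there is a resolvable $S(2,k,u)$ with at least $y$ parallel classes, then $u+y\in R_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add a set $H$ of $(k-1)a+1$ points. On the union of $H$ with each of the first $k$ groups, place the design with hole $H$. On the union of $H$ with the last group, place an $S(2,k,(k-1)y+1)$.

(b) Keep only $x$ points of one group and inflate by $k-1$, using $k,k+1\in R_k$.

(c) For each of $y$ classes, adjoin a new point to all its blocks, and make the new points a line. The result is a linear space with line sizes in $\{k,k+1,y\}\subset R_k$.
\end{proof}

Seven of the systems with block length $8$ come from difference families in the non-Abelian groups $\mathrm{AGL}(1,8)\times\IF_q$. Let $q\equiv3\pmod4$ be a prime power and let $\chi$ be the quadratic character of $\IF_q$, so that $\chi(-1)=-1$. Call a triple $(x_0,x_1,x_2)$ of elements of $\IF_q\setminus\{0,1\}$ \emph{good} if
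\[\chi(x_{i+1}-x_i)=\chi(x_i-1)=-\chi(x_i)\qquad\text{for all }i\in\IZ_3.\]

\begin{lemma}\label{l:56}
If $\IF_q$ contains two disjoint good triples, then there exist an $8$-GDD of type $56^q$, an $S(2,8,56q+1)$ and an $S(2,8,56q+8)$.
\end{lemma}

\begin{proof}
Let $\IF_8=\IF_2(w)$ with $w^3=w+1$. Write the map $X\mapsto\alpha X+\beta$ in $G=\mathrm{AGL}(1,8)$ as $(\alpha,\beta)$. Then
\[(\alpha,\beta)^{-1}(\alpha',\beta')=\big(\alpha'/\alpha,\ (\beta+\beta')/\alpha\big),\]
and $\varphi(\alpha,\beta)=(\alpha^2,\beta^2)$ is an automorphism of order $3$. Put $e=(1,0)$, $f=(1,1)$ and
\[a_i=\varphi^i(w,w^2),\quad b_i=\varphi^i(w,w^5),\quad c_i=\varphi^i(w^6,w^2),\quad d_i=\varphi^i(w^6,0).\]
Given disjoint good triples $(x_i)$ and $(y_i)$, define two $8$-subsets of $G\times\IF_q$:
\begin{align*}
A&=\{(e,0),(e,1)\}\cup\{(a_i,x_i),(b_i,y_i):i\in\IZ_3\},\\
B&=\{(e,0),(f,1)\}\cup\{(c_i,x_i),(d_i,y_i):i\in\IZ_3\}.
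\end{align*}
The \emph{difference} of an ordered pair $(g,u)\to(h,u')$ of distinct points is $(g^{-1}h,u'-u)$. We claim that each element of $G$ is the first coordinate of exactly two of the $112$ differences within $A$ and within $B$, and that the two second coordinates are a nonzero square and a nonsquare.

The differences with first coordinate $(w,\beta)$ are the following.
\[
\begin{array}{c|cc|cc}
\beta&g\to h&u'-u&g\to h&u'-u\\ \hline
0&d_0\to e&-y_0&d_1\to d_0&y_0-y_1\\
1&a_0\to a_1&x_1-x_0&c_0\to f&1-x_0\\
w&b_0\to b_1&y_1-y_0&d_0\to f&1-y_0\\
w^2&e\to a_0&x_0&e\to a_0&x_0-1\\
w^3&c_0\to e&-x_0&c_1\to c_0&x_0-x_1\\
w^4&a_0\to b_1&y_1-x_0&d_1\to c_0&x_0-y_1\\
w^5&e\to b_0&y_0&e\to b_0&y_0-1\\
w^6&b_0\to a_1&x_1-y_0&c_1\to d_0&y_0-x_1
\end{array}
\]
In each row the two values are nonzero and have opposite characters. In rows $w^4$ and $w^6$ this follows from disjointness and $\chi(-1)=-1$; in the other rows it follows from goodness. Shifting all indices applies $\varphi$ to the first coordinate, which proves the claim for $\alpha=w^2,w^4$. Reversing the pairs proves it for $\alpha=w^6,w^5,w^3$.

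It remains to treat $\alpha=1$. The first two points of $A$ give $(e,\pm1)$, and those of $B$ give $(f,\pm1)$. The pairs $a_i,b_i$ and $c_i,d_i$ give the first coordinates $\varphi^i(1,w^2)$ and $\varphi^i(1,w^3)$, each with second coordinates $\pm(x_i-y_i)$. These are the remaining six elements of $G$, so the claim holds.

Now multiply the second coordinates of $A$ and $B$ by each nonzero square. The resulting $q-1$ sets have every element of $G\times\IF_q^*$ as a difference exactly once, and have no other difference. Hence their left translates form an $8$-GDD with groups $G\times\{u\}$. Add one common point to the groups and fill each with a projective plane of order $7$. Alternatively, add eight common points and fill each group with an affine plane of order $8$ having these points as a line, which is taken only once.
\end{proof}

Disjoint good triples are given in the next table.
\[
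\begin{array}{c|c|c|c}
q&(x_0,x_1,x_2)&(y_0,y_1,y_2)&\text{new orders}\\ \hline
19&(2,9,11)&(12,18,4)&1065\\
23&(5,8,6)&(14,18,16)&1296\\
27&x_i=(z-i)^2+1&y_i=-(z+i)^2&1513,\ 1520\\
31&(3,4,7)&(6,16,14)&1737\\
59&(2,7,3)&(8,12,9)&3305\\
67&(5,6,9)&(2,18,19)&3753
\end{array}
\]
Here $\IF_{27}=\IF_3(z)$ with $z^3=z+1$. Since $z^{13}=1$, the nonzero squares are the powers of $z$. The Frobenius map permutes each triple cyclically, so it is enough to note that
\[x_0=-z^8,\quad x_0-1=z^2,\quad x_1-x_0=z^3,\qquad y_0=-z^2,\quad y_0-1=z^8,\quad y_1-y_0=z^9.\]

The other five systems with block length $8$ are built on Hetman's $S(2,8,225)$. Parts (a) and (b) of Lemma~\ref{l:basic} with $(m,a,y)=(31,1,8)$, $(31,1,32)$, $(48,1,32)$ give $v=1793$, $1961$, $2913$. Part (c) with $y=32$ and $u=288$, $456$ gives $v=2241$, $3417$. This proves the first half of the Theorem.

\medskip

The system $S(2,9,873)$ comes from a difference family in the Abelian group $\IF_9\times\IZ_{97}$, where $\IF_9=\IF_3(i)$ and $i^2=-1$. Let
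\[C=\{(0,0),\ (1,\pm1),\ (-1,\pm22),\ (i,\pm30),\ (-i,\pm19)\},\]
and let $\mu=\{\pm1,\pm22\}$ be the subgroup of order $4$ in the group of nonzero squares modulo $97$. For each $g\in\IF_9$, eight differences of $C$ have first coordinate $g$. Their second coordinates form the set $s\mu\cup n\mu$, where
\[
\begin{array}{c|ccccc}
g&0&\pm1&\pm i&\pm(1-i)&\pm(1+i)\\ \hline
s&2&1&11&31&18\\
n&60&23&30&29&20
\end{array}
\]
Modulo $97$ we have $2=14^2$, $3=10^2$, $11=37^2$ and $31=15^2$, while $5$ is a nonsquare. So each $s$ is a square, and the values $n=5\cdot12$, $5\cdot24$, $5\cdot6$, $5\cdot64$, $5\cdot4$ are nonsquares. Multiply the second coordinates of $C$ by representatives of the $12$ cosets of $\mu$ in the group of squares. The resulting $12$ sets have each element of $\IF_9\times\IZ_{97}^*$ as a difference exactly once. Their translates, together with the $97$ sets $\IF_9\times\{u\}$, form an $S(2,9,873)$. Thus $109\in R_9$.

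For the larger orders with block length $9$ we need designs $D_9(m,x)$ for three values of $m$ that Lemma~\ref{l:basic}(b) and (F2) do not cover. We adapt Wilson's construction of transversal designs \cite{Wil}. The holes are filled only after inflation by $8$, so they may have sizes for which no transversal design with ten groups exists.

\begin{lemma}\label{l:wilson}
Let $U_1,\dots,U_\ell$ be subsets of $\ell$ different groups of a $\TD(10+\ell,q)$, and let $U$ be their union. Let $0\le x_0\le nq$, and assume one of the following:
\begin{enumerate}
\item[(i)] $n=9$ and every block meets $U$ in $0$, $2$ or $4$ points;
\item[(ii)] $n=8$, $\ell=1$ and $8\mid x_0$.
\end{enumerate}
If $x_c\le|U_c|$ and a $D_9(|U_c|,x_c)$ exists for $1\le c\le\ell$, then a $D_9(nq+|U|,\ x_0+x_1+\dots+x_\ell)$ exists.
\end{lemma}

\begin{proof}
Note first that a $D_9(8,0)$ and a $D_9(8,8)$ exist: inflate $9$-GDDs of types $8^9$ and $8^{10}$ by $8$.

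Write $[n]=\{1,\dots,n\}$. Let $G_1,\dots,G_{10}$ be the other ten groups, and put $X_i=(G_i\times[n])\cup(U\times\{i\})$. A block $B$ with $|B\cap U|=j$ determines ten sets
\[B_i=((B\cap G_i)\times[n])\cup((B\cap U)\times\{i\})\subset X_i\]
of size $n+j$. If $(n,j)=(8,0)$, set $B$ aside. Otherwise place on $B_1,\dots,B_{10}$ a $\TD(10,n+j)$ containing the $j$ blocks $\{u\}\times[10]$, $u\in B\cap U$, and discard these $j$ blocks. This is possible because either $n+j=9$ and $j\le1$, or $n+j\in\{11,13\}$ and the design may be taken resolvable.

A pair of points from different sets $X_i$ is not covered if it lies in one of the holes $U_c\times[10]$. Any other such pair determines a unique block $B$, and is covered exactly once unless $B$ was set aside.

Delete points of $X_{10}$, leaving $x_0$ points of $G_{10}\times[n]$ and $x_c$ points of each $U_c\times\{10\}$. In case (ii), keep or delete each set $\{g\}\times[8]$ as a whole. All blocks now have size $9$ or $10$, so we can inflate by $8$. Fill the $c$-th hole with a $D_9(|U_c|,x_c)$. For each block $B$ set aside, place a $D_9(8,0)$ or a $D_9(8,8)$ on the inflated sets $B_i$, according as $B_{10}$ was deleted or kept.
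\end{proof}

\begin{lemma}\label{l:46}
There is a $\TD(17,16)$ with subsets of sizes $4,8,8,8,8,10$ in six different groups, whose union meets every block in $0$, $2$ or $4$ points.
\end{lemma}

\begin{proof}
Take as groups copies of $\IF_{16}$ indexed by $\IF_{16}\cup\{\infty\}$. The block $(u,s)\in\IF_{16}^2$ contains the point $u+cs$ of group $c\in\IF_{16}$ and the point $s$ of group $\infty$. Let $u_1,u_2$ be the coordinates of $u$ in a fixed basis over $\IF_4=\{0,1,\omega,\omega^2\}$. The trace $T(\alpha)=\alpha+\alpha^2$ from $\IF_4$ to $\IF_2$ satisfies $T(\alpha^2)=T(\alpha)$ and $T(\alpha)T(\beta)=T(\alpha\beta)+T(\alpha\beta^2)$. Therefore
\begin{equation}\label{e:tr}
T(cs_1)T(cs_2)=T(cs_1^2s_2^2)+T(s_1s_2^2)\qquad\text{for }c\in\IF_4^*.
\end{equation}
Put $\lambda(u)=\omega^2u_1+u_2$. Every $\IF_4$-linear form on $\IF_{16}$ is $s\mapsto\lambda(bs)$ for some $b\in\IF_{16}$. Choose $b$ with $\lambda(bs)=s_1$ for all $s$. This form is not proportional to $\lambda$, so $b\notin\IF_4$. The subset of group $c$ is defined by its indicator function $f_c:\IF_{16}\to\IF_2$:
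\begin{align*}
f_0(u)&=(1+T(u_1))(1+T(u_2)),& f_c(u)&=T(u_1)T(u_2)+T(\omega u_1)+T(c)\quad(c\in\IF_4^*),\\
f_\infty(u)&=1+T(u_1u_2^2+u_1),& f_b(u)&=T(\lambda(u)).
\end{align*}
The functions $f_0$, $f_\infty$ and $f_b$ take the value $1$ at $4$, $10$ and $8$ points. Each $f_c$ with $c\in\IF_4^*$ does so at $8$ points, because the forms $T(u_1)$, $T(u_2)$, $T(\omega u_1)$ are independent.

By \eqref{e:tr}, $\sum_{c\in\IF_4}T(u_1+cs_1)T(u_2+cs_2)=\sum_{c\in\IF_4^*}T(cs_1)T(cs_2)=T(s_1s_2^2)$. Hence
\[\sum_{c\in\IF_4}f_c(u+cs)+f_\infty(s)=T(u_1)+T(u_2)+T(\omega u_1)+T(s_1)=f_b(u+bs),\]
and every block meets the union in an even number of points.

Suppose that a block $(u,s)$ meets it in six points. Then $T(u_1)=T(u_2)=0$, and \eqref{e:tr} gives
\[1=f_c(u+cs)=T\big(c(s_1^2s_2^2+\omega s_1+1)\big)+T(s_1s_2^2)+T(\omega u_1)\qquad\text{for all }c\in\IF_4^*.\]
As $T$ is not constant on $\IF_4^*$, this forces $s_1^2s_2^2=\omega s_1+1$. So $s_1\ne0$ and $s_1s_2^2=\omega+s_1^2$. But then $f_\infty(s)=1+T(\omega)=0$, a contradiction.
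\end{proof}

\begin{lemma}\label{l:D}
There exist a $D_9(91,9)$, a $D_9(161,107)$, and a $D_9(190,x)$ for $0\le x\le176$.
\end{lemma}

\begin{proof}
For $m=190=9\cdot16+46$, apply Lemma~\ref{l:wilson}(i) to the design of Lemma~\ref{l:46}, with one unused group deleted. For the subsets of sizes $4$ and $10$ take $x_c=0$, using a $\TD(9,32)$ and a $\TD(9,80)$. For the four subsets of size $8$ take $x_c\in\{0,8\}$. Since $0\le x_0\le144$ is arbitrary, every $x\le176$ is reached.

For $m=161=8\cdot19+9$, apply Lemma~\ref{l:wilson}(ii) with $q=19$, $|U|=9$, $x_0=104$ and $x_1=3$. The $D_9(9,3)$ comes from Lemma~\ref{l:basic}(b).

For $m=91$, take a $\TD(9,82)$ with $82$ parallel classes and replace each point by $8$ copies. Enlarge the $i$-th group by a set $H_i=\{h_{i,1},\dots,h_{i,72}\}$, so that it has $728=8\cdot91$ points. Add a tenth group $Z=Z_1\cup\dots\cup Z_9$ with $|Z_j|=8$. Treat the nine $8$-sets arising from a block of the $c$-th class as follows.
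\begin{itemize}
\item If $c\le72$, add $h_{i,c}$ to the $i$-th set, place a $\TD(9,9)$ containing the block $\{h_{1,c},\dots,h_{9,c}\}$, and discard that block.
\item If $73\le c\le81$, place a $9$-GDD of type $8^{10}$ with tenth group $Z_{c-72}$.
\item If $c=82$, place a $\TD(9,8)$.
\end{itemize}
Each pair from different groups is now covered once, apart from those inside $H_1\cup\dots\cup H_9\cup Z$. Cover these by a $9$-GDD of type $72^{10}$, obtained by inflating type $8^{10}$ by $9$.
\end{proof}

We also need five $9$-pairs with $a>1$. A resolvable $S(2,8,56a+8)$ has $8a+1$ parallel classes. Adjoining a new point to the blocks of each class shows that $(7a+1,a)$ is a $9$-pair. By (F3), this gives $(43,6)$, $(127,18)$, $(169,24)$ and $(197,28)$.

The fifth comes from a conic in $\mathrm{PG}(2,19)$, as in Greig \cite{Gr1}. The set of its $171$ internal points meets secants in $9$ points, external lines in $10$ and tangents in none. So $171\in R_9$, and $(161,10)$ is a $9$-pair. Adding one point of the conic keeps the line sizes in $\{9,10\}$, so $172\in R_9$.

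Thirty-three systems $S(2,9,v)$, with $v=8(9m+y)+1$, now follow from Lemma~\ref{l:basic}(a) and the table below. In each entry $y\in R_9$, and either $a\le1$ and $m+a\in R_9$, or $(m,a)$ is one of the five pairs just found. The design $D_9(m,y-a)$ comes from Lemma~\ref{l:D} in the starred entries, and from Lemma~\ref{l:basic}(b) and (F2) in the others.
\[
\begin{array}{l|rrr||l|rrr||l|rrr}
v&m&a&y&v&m&a&y&v&m&a&y\\ \hline
2665&36&0&9 &6049&80&1&36 &13753^*&190&0&9\\
2881&36&0&36 &6129&80&1&46 &13833&181&0&100\\
3385&43&6&36 &6625^*&91&0&9 &13969^*&190&0&36\\
4257&54&0&46 &6769&90&0&36 &14113^*&190&0&54\\
4321&54&0&54 &6777&89&1&46 &14473&197&28&36\\
4825&63&1&36 &6913&90&0&54 &14553&197&28&46\\
4897&64&0&36 &10017&127&18&109 &14625&197&28&55\\
4905&63&1&46 &10665&143&1&46 &14689^*&190&0&126\\
5401&71&1&36 &12529^*&161&10&117 &15049^*&190&0&171\\
5473&72&0&36 &12537&169&24&46 &15057^*&190&0&172\\
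5481&71&1&46 &13185&171&0&109 &16497&224&1&46
\end{array}
\]

Two more, with $v=4393$ and $4473$, follow from Lemma~\ref{l:basic}(c) with $u=513$ and $y=36$, $46$.

The last four systems are obtained by inflating small $9$-GDDs. Deleting one point of the hole in a design for the $9$-pair $(7a+1,a)$ leaves a $9$-GDD of type $8^{7a+1}(8a)^1$. By (F3) this is available for $a=2,4,5$.

There is also a known $9$-GDD of type $3^{33}$. In the design (F4), a block $L$ is disjoint from exactly two blocks $L',L''$, which are disjoint from each other, and every other block meets all three. Each of the $24$ points outside $L$ whose group meets $L$ lies on only $11$ blocks meeting $L$, and hence lies on $L'$ or $L''$. So $L\cup L'\cup L''$ is a union of $12$ groups, and deleting it leaves the required GDD.

Inflate these GDDs by $n$, using (F2), and add $h\in\{1,9\}$ common points to all groups. Fill each enlarged group with a Steiner system. If $h=9$, the new points form a block of each filling system, and this block is taken once.
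\[
\begin{array}{c|c|c|c|c|c}
v&\text{type}&n&\text{inflated type}&h&\text{orders of the filling systems}\\ \hline
2385&3^{33}&24&72^{33}&9&81\\
2961&8^{36}40^1&9&72^{36}360^1&9&81,\ 369\\
7353&8^{15}16^1&54&432^{15}864^1&9&441,\ 873\\
9505&8^{29}32^1&36&288^{29}1152^1&1&289,\ 1153
\end{array}
\]
This completes the proof of the Theorem.

\begin{remark}
The lists from \cite{HoCD} were reproduced without the book at hand; their lengths agree with the counts $38$ and $91$ reported in \cite{H1}. The Corollary and the count of remaining cases depend on the full lists. The Theorem depends on them only through (F1). There, $181\in R_9$ is needed only for $v=13833$, and $190\in R_9$ only for the six entries with $m=190$.
\end{remark}

\section*{Acknowledgement}

Lifting a family of multisets through the cyclotomic classes of a field is the method of strong difference families, formalized by Buratti \cite{Bur} after work of Hanani and Greig, and used in \cite{CFW1,CFW2}. The block $C$ is a lift of the Paley multiset of $\IF_9$ of the kind studied there, and only this instance of it is claimed here. Inflation and filling are due to Hanani and Wilson. Most of the recursive cases apply constructions of the type found in \cite{Gr2} to $S(2,9,873)$ and to the recent designs of \cite{AJS,CFW2,H1,H2,JS,Ros}. To our knowledge, the family in Lemma~\ref{l:56} and the designs in Lemma~\ref{l:D} are new.

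\end{document}
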